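\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cotor}{\operatorname{Cotor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ld}[1]{{}^{\vee}\!#1}

\begin{document}

\begin{center}
{\bf HOPF CYCLIC COHOMOLOGY\\ BEYOND THE INVOLUTIVE CASE}
\end{center}
\begin{center}
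Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Connes--Moscovici cyclic module requires a modular pair in involution. We weaken involution to semisimplicity, keeping both the Hochschild cohomology and the characteristic map. Every finite-dimensional Hopf algebra in characteristic different from $2$ has such a pair. For an arbitrary Hopf algebra we identify the exact obstruction to a Batalin--Vilkovisky structure on its cohomology. For a connected Hopf algebra we prove a converse to the theorem of Connes and Moscovici: the cobar operad is cyclic up to quasi-isomorphism only if a modular pair in involution exists. Finally, the cobar operads of all finite-dimensional Hopf algebras over a field are cyclic up to quasi-isomorphism if and only if the field has characteristic zero.
\end{abstract}

\section{Introduction}

We examine in this paper how much of the involution hypothesis is needed in the construction, due to Connes and Moscovici \cite{CM}, of the cyclic module of a Hopf algebra $\Hc$. Their theorem starts from a character $\delta$ and a group-like element $\sigma$ with $\delta(\sigma)=1$, and requires the square $\theta$ of the doubly twisted antipode to be the identity. It then puts a cyclic structure on the cobar complex of $\Hc$. For $\sigma=1$, Menichi \cite{Me} showed that this structure makes the cobar operad cyclic, so that the Gerstenhaber algebra $\Cotor_\Hc(k,k)$ is a Batalin--Vilkovisky (BV) algebra. The hypothesis is a real restriction: Halbig and Kr\"ahmer \cite{HK} found finite-dimensional Hopf algebras with no modular pair in involution.

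Later work has mostly enlarged the supply of coefficients. Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{HKRS} allow any stable anti-Yetter--Drinfeld module, and Kowalzig \cite{Ko1,Ko2} extends Menichi's theorem to Hopf algebroids with stable coefficients. For one-dimensional coefficients over a Hopf algebra these conditions return to involution. Kaygun \cite{Ka} obtains a cyclic module more generally by passing to a quotient, whose Hochschild cohomology need no longer be that of the cobar complex.

We first show that it suffices for $\theta$ to be semisimple (Theorem \ref{main}). The splitting used for this is a known device for twisted Hochschild complexes \cite{HaK,KK,LZZ,Vo}. Combined with Radford's formula, it gives a canonical cyclic module for every finite-dimensional Hopf algebra in characteristic different from $2$, including those of \cite{HK}.

One would like to need no hypothesis at all, at the price of replacing the cobar complex by a quasi-isomorphic one. The main results of the paper disprove this and describe the obstruction. For every $\Hc$, the operators generating the bracket of $\Cotor_\Hc(k,k)$ correspond to the splittings of a square-zero extension defined by the square of the antipode (Theorem \ref{obs}). For connected $\Hc$, the condition of Theorem \ref{main} is necessary as well as sufficient (Theorem \ref{conv}). For the class of finite-dimensional Hopf algebras, the hypothesis can be dropped precisely in characteristic zero (Theorem \ref{dich}).

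Two points are not settled here. For non-connected $\Hc$ our criterion is exact in cohomology, but at the level of operads we have only a sufficient condition and a necessary one. We also do not know whether every finite-dimensional Hopf algebra in characteristic $2$ has a semisimple modular pair.

\section{Characteristic classes for arbitrary modular pairs}

Let $\Hc$ be a Hopf algebra over a field $k$. We omit summation signs in Sweedler's notation, and write $h\cdot u$ for the diagonal left action of $\Hc$ on $\Hc^{\ot n}$. A {\it modular pair} $(\delta,\sigma)$ is a character and a group-like element with $\delta(\sigma)=1$. Put $\wt S(h)=\delta(h_{(1)})S(h_{(2)})$ and
\begin{equation}\label{theta}
\theta=(\sigma^{-1}\wt S)^2=\Ad(\sigma^{-1})\circ c_\delta\circ S^2,
\qquad c_\delta(h)=\delta(h_{(1)})\,h_{(2)}\,\delta(Sh_{(3)}).
\end{equation}
The three factors are commuting bialgebra endomorphisms which preserve $\sigma$ and $\delta$. The pair is {\it in involution} if $\theta=I$.

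\begin{definition}
A modular pair is semisimple if, over an algebraic closure of $k$, the eigenvectors of $\theta$ span $\Hc$.
\end{definition}

The operators of \cite{CM} make sense for any pair. On $C^n=\Hc^{\ot n}$, $n\ge0$, the faces are $d_0u=1\ot u$, $d_{n+1}u=u\ot\sigma$, and, for $1\le i\le n$, the coproduct $d_i$ in the $i$-th factor. The degeneracy $s_i$ applies $\ve$ to the $(i+1)$-st factor. Finally
\[
\tau(h^1\ot\dots\ot h^n)=\wt S(h^1)\cdot(h^2\ot\dots\ot h^n\ot\sigma),
\]
with $\tau=I$ on $C^0$. The cohomology of $b=\sum(-1)^id_i$ is $\Cotor_\Hc(k,k_\sigma)$. Let $T=\theta^{\ot n}$ on $C^n$; it commutes with all these operators. The next lemma is implicit in the computations of \cite{CM}. We prove it by the method of \cite{HKRS}.

\begin{lemma}\label{para}
For any modular pair, these operators satisfy the relations of the cyclic category $\Lambda$, except that $\tau^{n+1}=T$ on $C^n$. The map $T$ is homotopic to the identity of $(C,b)$.
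\end{lemma}

\begin{proof}
Define a surjection $\Hc^{\ot(n+1)}\to C^n$ by $[h^0,\dots,h^n]=\wt S(h^0)\cdot(h^1\ot\dots\ot h^n)$. As $\wt S$ is antimultiplicative and $\wt S(y_{(1)})y_{(2)}=\delta(y)1$, we have $[y\cdot u]=\delta(y)[u]$. Hence, for tensors $u,v$ with $u$ of positive length,
\begin{equation}\label{move}
[y\cdot u,v]=[y_{(1)}\cdot u,\;y_{(2)}S(y_{(3)})\cdot v]=[u,\wt S(y)\cdot v].
\end{equation}
Since $\tau u=[u,\sigma]$, this gives
\[
\tau[h^0,\dots,h^n]=[h^1,\dots,h^n,\varphi(h^0)],\qquad \varphi(h)=\wt S^2(h)\sigma=\sigma\theta(h),
\]
and $\varphi$ is a coalgebra endomorphism. For $0\le i\le n$, applying the coproduct to $h^i$ induces $d_i$; for $i=0$ this is \eqref{move} with $u=1\ot1$. Applying $\ve$ to $h^{i+1}$ induces $s_i$, and the last face is $\tau d_0$. Thus $C$ is a quotient of the standard paracyclic module of the coalgebra $\Hc$ twisted by $\varphi$, and inherits its relations. Moreover
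\[
\tau^{n+1}[1,h^1,\dots,h^n]=[\sigma,\sigma\theta h^1,\dots,\sigma\theta h^n]=\delta(\sigma)\,T(h^1\ot\dots\ot h^n).
\]

On $C^n$ put $t=(-1)^n\tau$, $N=\sum_{i=0}^nt^i$ and $b'=\sum_{i=0}^n(-1)^id_i$, and let $\kappa=(-1)^ns_n:C^{n+1}\to C^n$. The usual identities
\[
(I-t)b=b'(I-t),\qquad bN=Nb',\qquad b'\kappa+\kappa b'=I
\]
do not use $\tau^{n+1}=I$ (cf.\ \cite{GJ}). So $B=N\kappa(I-t)$ satisfies $bB+Bb=N(I-t)=I-T$.
\end{proof}

Let $A$ be a unital $\Hc$-module algebra. Following \cite{CM}, a {\it $\delta$-invariant $\sigma$-trace} is a linear form with $\tr(xy)=\tr(y\,\sigma(x))$ and $\tr(h(x)y)=\tr(x\,\wt S(h)(y))$.

\begin{proposition}\label{char}
For any modular pair, the map
\[
\gamma(h^1\ot\dots\ot h^n)(x^0,\dots,x^n)=\tr\big(x^0h^1(x^1)\cdots h^n(x^n)\big)
\]
intertwines the operators of $C$ with those of the cyclic module of cochains on $A$. It vanishes on $(I-T)C$.
\end{proposition}

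\begin{proof}
Compatibility with faces and degeneracies follows from the module algebra axioms and, for the last face, the $\sigma$-trace property. Invariance gives
\[
\gamma\big(\tau(h^1\ot\dots\ot h^n)\big)(x^0,\dots,x^n)=\tr\big(h^1(x^0)\cdots h^n(x^{n-1})\,\sigma(x^n)\big),
\]
which equals $\gamma(h^1\ot\dots\ot h^n)(x^n,x^0,\dots,x^{n-1})$. Iterating $n+1$ times gives $\gamma T=\gamma$.
\end{proof}

\section{The cyclic module of a semisimple modular pair}

We use the conventions of \cite{Me}. An {\it operad with multiplication} is a non-symmetric operad $\Oc$ of vector spaces, with identity $\iota\in\Oc(1)$, together with $\mu\in\Oc(2)$ and $e\in\Oc(0)$ such that $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\iota$. It is a cosimplicial module, with faces $\mu\circ_2f$, $f\circ_i\mu$, $\mu\circ_1f$. It is also a differential graded algebra under $f\cup g=(\mu\circ_2g)\circ_1f$, and its cohomology is a Gerstenhaber algebra with bracket $\{\,,\}$. It is {\it cyclic} if there are operators $\tau$ with $\tau^{n+1}=I$ on $\Oc(n)$, $\tau\mu=\mu$, and, for $f\in\Oc(m)$, $g\in\Oc(n)$,
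\begin{equation}\label{cyc}
\tau(f\circ_1g)=\tau g\circ_n\tau f\quad(m,n\ge1),\qquad
\tau(f\circ_ig)=\tau f\circ_{i-1}g\quad(2\le i\le m).
\end{equation}

Write $\langle x,y\rangle=(-1)^{|x|}\{x,y\}$. A {\it generator} of the bracket is an operator $D$ of degree $-1$ on the cohomology such that
\begin{equation}\label{gen}
D(xy)=D(x)y+(-1)^{|x|}xD(y)+\langle x,y\rangle .
\end{equation}
A BV structure is a generator with $D^2=0$. Menichi's theorem \cite[Theorem 1.4]{Me} states that a cyclic operad with multiplication is a cyclic module, and that its Connes operator $B$ is a BV structure on the cohomology.

The {\it cobar operad} $\Oc_\Hc$ has $\Oc_\Hc(n)=\Hc^{\ot n}$, $\iota=1$, $\mu=1\ot1$, $e=1\in k$, and $f\circ_ig$ replaces the $i$-th factor $h^i$ of $f$ by $h^i\cdot g$. Its complex is $C$ for $\sigma=1$, and $\cup$ is concatenation. We write $E=\Cotor_\Hc(k,k)$ for its cohomology.

\begin{definition}
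A cyclic model of $\Hc$ is a cyclic operad with multiplication joined to $\Oc_\Hc$ by a finite chain of quasi-isomorphisms of operads with multiplication, in either direction.
\end{definition}

\begin{theorem}\label{main}
Let $(\delta,\sigma)$ be a semisimple modular pair for $\Hc$. The $T$-invariant cochains form a $\Lambda$-module $C^T$, which is the module of \cite{CM} when the pair is in involution. It is a direct summand of $C$, with a complement which is acyclic and killed by every characteristic map. Its cyclic cohomology $HC^*_{(\delta,\sigma)}(\Hc)$ therefore maps to $HC^*(A)$ by $\gamma$ and fits into an exact sequence
\[
\cdots\to HC^{n-1}_{(\delta,\sigma)}(\Hc)\to HC^{n+1}_{(\delta,\sigma)}(\Hc)\to\Cotor^{n+1}_\Hc(k,k_\sigma)\to HC^{n}_{(\delta,\sigma)}(\Hc)\to\cdots .
\]
If $\sigma=1$, then $C^T$ is a cyclic model of $\Hc$, and $E$ is a BV algebra.
\end{theorem}

\begin{proof}
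The operator $T$ is diagonalizable over the algebraic closure. Hence $C=C^T\oplus(I-T)C$, compatibly with all the operators. By Lemma \ref{para} the first summand is a $\Lambda$-module. On the second, $I-T$ is both invertible and null-homotopic, so this summand is acyclic. Proposition \ref{char} and Connes' exact sequence for $C^T$ give the remaining assertions for general $\sigma$.

Let $\sigma=1$. As $\theta$ is a bialgebra map, $C^T$ is a suboperad containing $\mu$ and $e$, and clearly $\tau\mu=\mu$. The identities \eqref{cyc} hold on all of $C$, for any $\delta$. Indeed, if $f=h\ot f'$, then $\tau f=\wt S(h)\circ_1(f'\ot1)$, so the second identity is associativity in $\Oc_\Hc$. The first follows from \eqref{move}:
\[
\tau(f\circ_1g)=[h\cdot g,\;f'\ot1]=[g,\tau f]=\tau g\circ_n\tau f.
\]
\end{proof}

\section{The obstruction for a general Hopf algebra}

In this section the pair is $(\ve,1)$, so that $T=(S^2)^{\ot n}$. We may assume $S$ bijective. Indeed, the direct limit of $\Hc\to\Hc\to\cdots$ along $S^2$ has bijective antipode, and by Lemma \ref{para} its cobar operad is quasi-isomorphic to $\Oc_\Hc$.

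The group $\Zb$ then acts through $T$ on the differential graded algebra $C$. Let $\wt E=H^*(\Zb;C)$ be the hypercohomology algebra, and $\pi:\wt E\to E$ the restriction to the trivial subgroup. Both depend only on the coalgebra $\Hc$, its element $1$, and its automorphism $S^2$.

\begin{theorem}\label{obs}
The algebra $\wt E$ is the cohomology of a cyclic operad with multiplication, and so carries a BV operator $B$. The map $\pi$ is onto and its kernel has square zero. The generators of the bracket of $E$ are in bijection with the sections of $\pi$ as a map of graded algebras. A generator is a BV structure if and only if the image of the corresponding section is stable under $B$.
\end{theorem}

\begin{proof}
Let $\Mc(n)$ consist of the maps $F:\Zb^{n+1}\to C^n$ with
\[
F(a_0+1,\dots,a_n+1)=TF(a_0,\dots,a_n).
\]
For $F\in\Mc(m)$ and $G\in\Mc(n)$ set
\begin{align*}
(F\circ_iG)(a_0,\dots,a_{m+n-1})&=F(a_0,\dots,a_{i-1},a_{i+n-1},\dots,a_{m+n-1})\circ_iG(a_{i-1},\dots,a_{i+n-1}),\\
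(\tau G)(a_0,\dots,a_n)&=\tau\big(G(a_n-1,a_0,\dots,a_{n-1})\big).
\end{align*}
The $a_j$ label the regions between the inputs of a planar tree. With the constant maps $\iota,\mu,e$, this is an operad with multiplication. We have
\[
(\tau^{n+1}G)(a_0,\dots,a_n)=TG(a_0-1,\dots,a_n-1)=G(a_0,\dots,a_n).
\]
The identities \eqref{cyc} hold in $\Mc$ because they hold in $C$ and the integer arguments agree. For the first one, with $q=m+n-1$, both sides at $(a_0,\dots,a_q)$ equal
\[
\tau\big(G(a_q-1,a_0,\dots,a_{n-1})\big)\circ_n\tau\big(F(a_q-1,a_{n-1},\dots,a_{q-1})\big).
\]
For the second, both sides equal
\[
\tau\big(F(a_q-1,a_0,\dots,a_{i-2},a_{i+n-2},\dots,a_{q-1})\big)\circ_{i-1}G(a_{i-2},\dots,a_{i+n-2}).
\]
So $\Mc$ is cyclic.

As a cosimplicial module, $\Mc$ is the diagonal of the bicosimplicial module of homogeneous cochains of $\Zb$ with values in $C$, and $\cup$ is the usual cup product. By the Eilenberg--Zilber theorem its cohomology is $\wt E$. The map $\pi$ is induced by evaluation at the origin, a morphism of operads with multiplication, so it preserves brackets.

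Let $\lambda\in\wt E^1$ be the class of $(a_0,a_1)\mapsto(a_1-a_0)1$, which comes from the generator of $H^1(\Zb;k)$. By Lemma \ref{para}, $\Zb$ acts trivially on $E$. The multiplicative spectral sequence $H^p(\Zb;E^q)\Rightarrow\wt E$ thus has two columns, $E$ and $\lambda E$. It follows that $\pi$ is onto, that $\ker\pi=\lambda\wt E$, and that $\lambda\tilde x=0$ exactly when $\pi\tilde x=0$. In particular $\lambda^2=0$. Also $B\lambda=s_0\tau\lambda=1$.

For $x\in E$ with lift $\tilde x$, put $j_0(x)=B(\lambda\tilde x)$. This does not depend on the lift. By \eqref{gen}, $j_0(x)=\tilde x-\lambda B\tilde x+\langle\lambda,\tilde x\rangle$, so $\pi j_0(x)=x$. Every element of $\wt E$ is therefore uniquely of the form $j_0(x)+\lambda j_0(z)$, and $B$ sends it to $j_0(z)$.

Write $j_0(x)j_0(y)=j_0(xy)+\lambda j_0(z)$. Applying $B$ gives $\langle j_0x,j_0y\rangle=j_0(z)$, and applying $\pi$ then gives $z=\langle x,y\rangle$. The graded linear sections of $\pi$ are the maps $j(x)=j_0(x)+\lambda j_0(Dx)$, with $D$ an arbitrary operator of degree $-1$ on $E$. For such a section,
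\[
j(x)j(y)=j_0(xy)+\lambda j_0\big(\langle x,y\rangle+D(x)y+(-1)^{|x|}xD(y)\big).
\]
So $j$ is multiplicative if and only if $D$ satisfies \eqref{gen}. Finally $Bj(x)=j(Dx)-\lambda j_0(D^2x)$ lies in the image of $j$ if and only if $D^2x=0$.
\end{proof}

\section{The converse for connected Hopf algebras}

Let $\Hc_1$ be the irreducible component of $1$ in $\Hc$. It is a Hopf subalgebra, spanned by the matrix coefficients of the finite-dimensional comodules whose composition factors are trivial. One calls $\Hc$ {\it connected} if $\Hc=\Hc_1$; its only group-like element is then $1$.

\begin{theorem}\label{conv}
If $\Hc$ has a cyclic model, then $\Hc_1$ has a modular pair in involution. In particular, for connected $\Hc$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Hc$ has a modular pair in involution;
\item[(ii)] $\Hc$ has a semisimple modular pair;
\item[(iii)] $\Hc$ has a cyclic model.
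\end{enumerate}
\end{theorem}

We shall recover the $\Hc_1$-comodules from any operad quasi-isomorphic to $\Oc_\Hc$, as twisted complexes in the sense of \cite{BK}. A cyclic structure will then identify their left and right duals.

Let $\Oc$ be an operad with multiplication. For $u\in\Oc(1)$ write $u\circ x$ for $u\circ_1x$, and extend $\circ$ and $\cup$ to matrices by the row-by-column rule. The objects of the category $\Uc(\Oc)$ are the finite square matrices $\rho$ over $\Oc(1)$ which are upper triangular with diagonal entries $\iota$, for some ordering of the indices, and satisfy
\begin{equation}\label{mult}
\rho_{ij}\circ\mu=\sum_r\rho_{ir}\cup\rho_{rj}.
\end{equation}
A morphism $f:\rho\to\rho'$ is a matrix over $\Oc(0)$ with $\rho'\cup f=f\cup\rho$. Morphisms are composed by $\cup$. By \eqref{mult},
\begin{equation}\label{meas}
\rho_{ij}\circ(x\cup y)=\sum_r(\rho_{ir}\circ x)\cup(\rho_{rj}\circ y).
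\end{equation}
In particular the matrix $(\rho_{ij}\circ e)$ is idempotent and unitriangular, hence the identity. Define
\[
(\rho\ot\rho')_{ik,jl}=\rho_{ij}\circ\rho'_{kl},\qquad
(f\ot\mathrm{id})_{ik,jl}=f_{ij}\,\delta_{kl},\qquad
(\mathrm{id}_\rho\ot g)_{ik,jl}=\rho_{ij}\circ g_{kl}.
\]
By \eqref{meas} this is functorial in each variable. The interchange law is obtained by composing $\rho'\cup f=f\cup\rho$ with the entries of $g$. So $\Uc(\Oc)$ is monoidal, with unit $(\iota)$.

Taking inverses for $\circ$, put $\rho^\vee=(\rho^{-1})^t$ and $\ld\rho=(\rho^t)^{-1}$. Equation \eqref{mult} reads $\rho\mu=\mu\rho_1\rho_2$, where $\rho_j$ is inserted in the $j$-th input. Inversion and transposition each reverse the order of the two factors, so $\rho^\vee$ and $\ld\rho$ are again objects. They are the two duals of $\rho$, all evaluations and coevaluations being Kronecker symbols times $e$. The resulting duals of $f:\rho\to\rho'$ are
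\begin{equation}\label{duals}
(f^\vee)_{js}=\sum_r(\rho'^{\,\vee})_{rs}\circ f_{rj},\qquad
(\ld f)_{si}=\sum_r(\ld\rho)_{sr}\circ f_{ir}.
\end{equation}
Both duals of $\rho\ot\rho'$ are the tensor products of the duals in reverse order. A {\it sovereign structure} \cite{FY} is a monoidal natural isomorphism between the two duality functors. Its existence is invariant under monoidal equivalence.

\begin{lemma}\label{inv}
A quasi-isomorphism $\Phi:\Oc\to\Oc'$ of operads with multiplication induces a monoidal equivalence $\Uc(\Oc)\to\Uc(\Oc')$.
\end{lemma}

\begin{proof}
The induced functor is clearly monoidal. Write $\rho=\iota\,\mathrm{Id}+a$, with $a$ strictly triangular. Then \eqref{mult} becomes $ba+a\cup a=0$. Given $\rho$ and $\rho'$, the matrices over $\Oc$ form a complex with differential
\[
f\mapsto bf+a'\cup f-(-1)^{|f|}f\cup a,
\]
whose zeroth cohomology is $\mathrm{Hom}(\rho,\rho')$. It has a finite filtration whose quotients are copies of $(\Oc,b)$. So $\Phi$ is a quasi-isomorphism on these complexes, and the functor is fully faithful.

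For essential surjectivity we use induction on the size. A nonzero object of $\Uc(\Oc')$ has the form $\left(\begin{smallmatrix}\rho'&c\\0&\iota\end{smallmatrix}\right)$, where $c$ is an arbitrary $1$-cocycle in the complex attached to $(\iota)$ and $\rho'$. Using a block diagonal isomorphism, we may assume that $\rho'$ is in the image of $\Phi$. Then $c$ is cohomologous to a cocycle in the image of $\Phi$. Changing $c$ by the coboundary of $h$ gives an isomorphic object, through $\left(\begin{smallmatrix}\mathrm{Id}&\pm h\\0&e\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}\label{sov}
If $\Oc$ is cyclic, then $\Uc(\Oc)$ has a sovereign structure.
\end{lemma}

\begin{proof}
Write $u^*=\tau u$ for $u\in\Oc(1)$. By \eqref{cyc} this is an anti-involution for $\circ$. For $u,v\in\Oc(1)$, the same identities give
\begin{align*}
\tau(u\circ\mu)&=\iota\cup u^*,&\tau(u\cup v)&=u^*\circ(v\cup\iota),\\
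\tau^2(u\circ\mu)&=u^*\cup\iota,&\tau^2(u\cup v)&=v^*\circ(\iota\cup u).
\end{align*}
For an object $\rho$, define matrices $R$ and $K=K_\rho$ by $R_{ji}=\rho_{ij}^*$ and $K_{ji}=R_{ji}\circ e$. Apply $\tau$ to \eqref{mult} and insert $e$ in the second input. Likewise apply $\tau^2$ to \eqref{mult} and insert $e$ in the first input. This yields
\[
\iota\cup K_{ji}=\sum_rR_{ri}\circ\rho_{rj},\qquad
K_{ji}\cup\iota=\sum_rR_{jr}\circ\rho_{ir}.
\]
Composing on the right with $\rho^{-1}$ and $(\rho^t)^{-1}$ respectively, we get
\begin{equation}\label{R}
\rho^\vee\cup K=R=K\cup\ld\rho .
\end{equation}
So $K$ is a morphism $\ld\rho\to\rho^\vee$. It is unitriangular, hence invertible.

We check naturality. For $z\in\Oc(0)$, \eqref{cyc} gives $(\iota\cup z)^*=z\cup\iota$, and therefore $(z\cup\iota)^*=\iota\cup z$. Since $u\cup z=(\iota\cup z)\circ u$ and $z\cup u=(z\cup\iota)\circ u$, it follows that
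\[
(u\cup z)^*\circ e=u^*\circ z=(z\cup u)^*\circ e .
\]
Let $f:\rho\to\rho'$, and let $R',K'$ be the matrices attached to $\rho'$. Applying the last identity to the $(i,j)$ entry of $\rho'\cup f=f\cup\rho$, we obtain
\[
\sum_rR'_{ri}\circ f_{rj}=\sum_rR_{jr}\circ f_{ir}.
\]
Substitute $R'=\rho'^{\,\vee}\cup K'$ on the left and $R=K\cup\ld\rho$ on the right. By \eqref{duals} the result is $f^\vee\cup K'=K\cup\ld f$, as required.

Finally $K_{(\iota)}=e$, and for any two objects \eqref{R} gives
\[
(K_{\rho\ot\rho'})_{lj,ki}=(\rho_{ij}\circ\rho'_{kl})^*\circ e=R'_{lk}\circ K_{ji}
=\sum_s\big((\rho'^{\,\vee})_{ls}\circ K_{ji}\big)\cup K'_{sk}.
\]
This is the corresponding entry of $(\mathrm{id}\ot K)\cup(K'\ot\mathrm{id})=K'\ot K$. So $K$ is monoidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By Lemmas \ref{inv} and \ref{sov}, $\Uc(\Oc_\Hc)$ has a sovereign structure $K$. In $\Oc_\Hc$, equation \eqref{mult} says that $\Delta\rho_{ij}=\sum_r\rho_{ir}\ot\rho_{rj}$, and morphisms are scalar matrices. So $\Uc(\Oc_\Hc)$ is equivalent to the monoidal category of finite-dimensional $\Hc_1$-comodules, and both maps in \eqref{duals} are the transpose of $f$.

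The matrices $K_\rho^t$ thus define a monoidal automorphism of the forgetful functor. By Tannaka duality, $K_\rho^t=\delta(\rho)$ for a character $\delta$ of $\Hc_1$. Let $\wt S$ be the corresponding twisted antipode. Applied entrywise to any object $\rho$, it gives $\wt S(\rho)=\delta(\rho)\rho^{-1}$. Since $K$ is a morphism,
\[
\wt S(\rho)^t=\rho^\vee K=K\,\ld\rho .
\]
Now $\ld\rho$ is an object with inverse $\rho^t$, and $\delta(\ld\rho)=K^{-1}$. Applying $\wt S$ once more gives $\wt S^2(\rho)^t=KK^{-1}\rho^t=\rho^t$. Hence $\wt S^2=I$ on $\Hc_1$.

This proves the first assertion, and with it (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Theorem \ref{main}.
\end{proof}

\section{Examples}

We begin with Hopf algebras to which Theorem \ref{main} applies, and then show that some hypothesis is unavoidable.

\begin{proposition}\label{ex}
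\begin{enumerate}
\item[(a)] In characteristic zero, every modular pair of a finite-dimensional Hopf algebra is semisimple.
\item[(b)] In odd characteristic, every finite-dimensional Hopf algebra has a canonical semisimple modular pair.
\item[(c)] Let $\Hc$ be generated by an abelian group $G$ of group-like elements and by skew-primitive elements over $G$ which are eigenvectors for conjugation by $G$, as is $U_q(\mathfrak g)$. Then $(\ve,\sigma)$ is semisimple for every $\sigma\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Hc$ is finite-dimensional, its group-like elements and its characters form finite groups. Radford's formula \cite{Ra} states that $S^4=\Ad(g)\circ c_{\alpha^{-1}}$ for a distinguished group-like element $g$ and a distinguished character $\alpha$. So the commuting factors in \eqref{theta} have finite order, which proves (a).

In odd characteristic $p$, the $p$-parts of $g$ and $\alpha$ have unique square roots $\sigma$ and $\delta$ in the cyclic groups they generate. The scalar $\delta(\sigma)$ is a root of unity of $p$-power order, hence equals $1$. The operator $\theta^2=\Ad(\sigma^{-2}g)\circ c_{\delta^2\alpha^{-1}}$ has order prime to $p$, and therefore so does $\theta$. This proves (b).

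In case (c), the algebra map $\theta$ multiplies each generator by a scalar.
\end{proof}

For a primitive element $x$ and a cocycle $\xi\in\Hc^{\ot n}$, the bracket is the commutator $\{x,\xi\}=[\Delta^{n-1}x,\xi]$. If $D$ is a generator and $x\cup\xi=0$ in $E$, then \eqref{gen} gives
\begin{equation}\label{test}
\{x,\xi\}=D(x)\,\xi-x\cup D(\xi),\qquad D(x)\in E^0=k .
\end{equation}

\begin{proposition}
Over any field there is a connected Hopf algebra for which the bracket of $E$ has no generator. Moreover, there is no operator $E^2\to E^1$, defined for all Hopf algebras and natural for their homomorphisms, which agrees with the Connes operator of $(\ve,1)$ whenever $S^2=I$.
\end{proposition}

\begin{proof}
Let $\Hc=k\langle x,y,z\rangle$ be the free algebra, with $x,y$ primitive and $\Delta z=z\ot1+1\ot z+x\ot y$. This is a connected graded bialgebra, hence a Hopf algebra. We have $x\cup y=-bz$, and $E^1$ is the space of primitive elements. By \eqref{test}, a generator would put $xy-yx$ in the span of $x$ and $y$, which is false.

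The Hopf subalgebra $k\langle x,y\rangle$ has $S^2=I$. There $Bx=By=0$, so $B(x\cup y)=yx-xy$ by \eqref{gen}. The inclusion in $\Hc$ kills the class $x\cup y$ but not the class $yx-xy$, contradicting naturality.
\end{proof}

\begin{theorem}\label{dich}
For a field $k$ the following are equivalent:
\begin{enumerate}
\item[(i)] $k$ has characteristic zero;
\item[(ii)] every finite-dimensional Hopf algebra over $k$ has a cyclic model;
\item[(iii)] for every finite-dimensional Hopf algebra over $k$, the bracket of $E$ has a generator.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{ex} and Theorem \ref{main} give (i)$\Rightarrow$(ii), and Menichi's theorem gives (ii)$\Rightarrow$(iii). We construct a counterexample to (iii) in each characteristic $p>0$, using Nichols algebras and bosonization (cf.\ \cite{AS}).

Let
\[
L=k[\ell_1,\ell_2,g]/(\ell_1^p-\ell_1,\ \ell_2^p-\ell_2,\ g^p-1),
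\]
with $\ell_1,\ell_2$ primitive and $g$ group-like. Put $\ell_3=\ell_1+\ell_2$, $g_1=g_2=g$ and $g_3=g^{-1}$. Let $V=W_1\oplus W_2\oplus W_3$, where $W_i$ has basis $w_i,z_i$, and define $\nu$ by $\nu z_i=w_i$, $\nu w_i=0$.

For $j=1,2$, let $\ell_j$ act on $W_i$ by the scalar $\delta_{ij}$. Let $g$ act as $1$ on $W_1\oplus W_2$ and as $1-\nu$ on $W_3$. Let $L$ coact on $W_i$ by
\[
v\mapsto g_i\ot v+g_i\ell_i\ot\nu v .
\]
The action and the coaction commute, and $L$ is commutative and cocommutative, so $V$ is a Yetter--Drinfeld module. For $u,u'\in W_i$ with $i\le2$, and $v,v'\in W_3$, its braiding is
\begin{align*}
c(u\ot u')&=u'\ot(1+\nu)u,&c(v\ot v')&=(1+\nu)v'\ot v,\\
c(u\ot v)&=(1-\nu)v\ot u,&c(v\ot u)&=u\ot(1+\nu)v.
\end{align*}
Between $W_1$ and $W_2$ it is the flip. Thus $c^2=I$ on $W_i\ot W_j$ for $i\ne j$. The braided commutators between different blocks are then primitive, so they vanish in the Nichols algebra, and $\Bf(V)=\Bf(W_1)\Bf(W_2)\Bf(W_3)$.

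The braiding of $W_3$ is the Jordan block. By Cibils, Lauve and Witherspoon \cite[Theorems 3.1 and 3.5]{CLW}, its Nichols algebra has dimension $16$ if $p=2$ and $p^2$ otherwise. Reversing the order of the tensor factors conjugates the quantum symmetrizers of $W_1$ and $W_2$ into those of $W_3$, so their Nichols algebras have this dimension too. Hence $\Hc=\Bf(V)\#L$ is finite-dimensional. In it,
\[
\Delta w_i=w_i\ot1+g_i\ot w_i,\qquad
\Delta z_i=z_i\ot1+g_i\ot z_i+g_i\ell_i\ot w_i .
\]

For $i=1,2$ put $u_i=g^{-1}w_i$ and $\xi_i=u_i\ot w_3$. Since $\Delta u_i=1\ot u_i+u_i\ot g^{-1}$, the $\xi_i$ are cocycles. The formulas for $\Delta$ also give
\begin{align*}
b(g^{-1}z_i\ot w_3)&=-\ell_i\ot u_i\ot w_3,\\
b(u_i\ot z_3)&=u_i\ot g^{-1}\ell_3\ot w_3,\\
b(\ell_3u_i\ot w_3)&=-\ell_3\ot u_i\ot w_3-u_i\ot g^{-1}\ell_3\ot w_3 .
\end{align*}
So $\ell_i\cup\xi_i=\ell_3\cup\xi_i=0$ in $E$. As $\ell_1=\ell_3-\ell_2$, we obtain
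\begin{equation}\label{rel}
\ell_1\cup\xi_1=\ell_1\cup\xi_2=0,\qquad\text{while}\qquad
\{\ell_1,\xi_1\}=\xi_1,\quad\{\ell_1,\xi_2\}=0 .
\end{equation}

We claim that neither $\xi_1$ nor $\xi_2$ lies in $\ell_1\cup E^1$. Suppose that $\xi_i=\ell_1\ot v+bh$ with $v,h\in\Hc$. The coalgebra map $\mathrm{id}\ot\ve:\Hc\to\Bf(V)$ kills $\ell_1$, sends $u_i$ to $w_i$, and fixes $w_3$. Applying it in both factors shows that $w_i\ot w_3$ is a coboundary in the cobar complex of $\Bf(V)$, and hence lies in $(I+c)(V\ot V)$. On the summand $(W_i\ot W_3)\oplus(W_3\ot W_i)$ we have $c^2=I$, so there the image of $I+c$ is fixed by $c$. But $c(w_i\ot w_3)=w_3\ot w_i$. This proves the claim.

If $D$ were a generator, \eqref{test} and \eqref{rel} would give
\[
\big(D(\ell_1)-1\big)\xi_1\in\ell_1\cup E^1,\qquad D(\ell_1)\,\xi_2\in\ell_1\cup E^1 .
\]
By the claim, $D(\ell_1)$ would equal both $1$ and $0$.
\end{proof}

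The obstruction passes to the Frobenius algebra $A=\Hc^*$ dual to the last example. The action $(ha)(x)=a(xh)$ defines a morphism from $\Oc_\Hc$ to the endomorphism operad of $A$, and hence a map of Gerstenhaber algebras $\phi:E\to HH^*(A,A)$ (cf.\ \cite{FS}). The augmentation of $A$ induces an algebra map $\psi:HH^*(A,A)\to HH^*(A,k)=E$ with $\psi\phi=I$. If $D$ generated the bracket of $HH^*(A,A)$, then $\psi D\phi$ would generate that of $E$. So in every positive characteristic there is a finite-dimensional Hopf algebra whose Hochschild cohomology is not a BV algebra. This bears on the question raised in \cite{LZZ} for Frobenius algebras, for which a different counterexample is given in \cite{HL}.

\end{document}
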